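\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\mO}{\mathrm O}
\newcommand{\Out}{\mathrm{Out}(F_g)}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Multi-oriented graph complexes over the integers and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

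\begin{abstract}
\v Zivkovi\'c proved that in characteristic zero the multi-oriented graph complexes $\mO_k\GC_n$ and $\mO_{k+1}\GC_{n+1}$ are quasi-isomorphic. We lift this to spaces: in loop order $g$, adding a colour suspends the space of marked $k$-oriented metric graphs by the representation $H^1(F_g;\R)$, up to $\Out$-equivariant homotopy equivalence. Hence the theorem holds with arbitrary coefficients once coinvariants are derived. For the original complexes we decide it over every field. In characteristic $p$ and loop order $g$ it holds if and only if there is no integer $j$ with $j(p-1)\le g\le jp+1$.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's graph complex $\GC_n$ is spanned by connected graphs, and its differential contracts edges. It is the case $k=0$ of the $k$-oriented graph complex $\mO_k\GC_n$, in which every edge has a direction in each of $k$ colours and no colour has a directed cycle. The definitions are recalled in Section \ref{s:gc}. These complexes split according to the loop order $g\geq2$, which is fixed throughout the paper.

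Willwacher \cite{W2} showed that $\GC_n$ and $\mO_1\GC_{n+1}$ have the same homology. \v Zivkovi\'c \cite[Theorem 1]{Z1} constructed, for every $k\geq 0$, a quasi-isomorphism
\begin{equation}\label{eq:h}
h\colon\mO_k\GC_n\longrightarrow\mO_{k+1}\GC_{n+1}
\end{equation}
by a sum over spanning trees. Other proofs, and versions for sourced, hairy and ribbon graphs, are given in \cite{Z2,AWZ,Me1,Me2}. Merkulov, Willwacher and Wolff \cite{MWW} proved that for $k=0$ the dual complexes are quasi-isomorphic as dg Lie algebras. All these results assume a ground field of characteristic zero. We determine what happens without this assumption.

The first result is that \eqref{eq:h} comes from an equivalence of spaces. Let $X_k$ be the space of marked $k$-oriented metric graphs, with a base point at infinity. For example, $X_0$ is the simplicial closure of Outer space \cite{CuV} with the faces at infinity collapsed. Put $\HH:=H^1(F_g;\R)$, and let $S^{k\HH}$ be the one-point compactification of $\HH^k$.

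\begin{thm}\label{thm:space}
For every $k\geq0$ there is a pointed $\Out$-equivariant homotopy equivalence $X_k\simeq X_0\wedge S^{k\HH}$. In particular
$$X_{k+1}\simeq X_k\wedge S^{\HH}.$$
\end{thm}

The complex $\mO_k\GC_n$ consists of the $\Out$-coinvariants of a complex $M_{k,n}$ of marked graphs, defined over $\Z$. In characteristic zero these agree with the derived coinvariants. So the following corollary contains \v Zivkovi\'c's theorem as the case $A=\mathbb Q$.

\begin{cor}\label{cor:Z}
The complexes $M_{k,n}$ and $M_{k+1,n+1}$ are connected by a zigzag of quasi-isomorphisms of complexes of $\Z[\Out]$-modules. Hence for every $\Out$-module $A$
$$M_{k,n}\otimes^{\mathbf L}_{\Out}A\;\simeq\; M_{k+1,n+1}\otimes^{\mathbf L}_{\Out}A.$$
\end{cor}

For the complexes $\mO_k\GC_n$ themselves the answer depends on the characteristic. We call a prime $p$ \emph{exceptional} for $g$ if
$$
j(p-1)\le g\le jp+1\qquad\text{for some integer }j.
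$$

\begin{thm}\label{thm:p}
Let $k\geq0$, $n\in\Z$, $g\geq2$, and let $\K$ be a field of characteristic $p>0$. Over $\K$ and in loop order $g$, the following are equivalent:
\begin{enumerate}
\item[(a)] the spanning tree map $h\colon\mO_k\GC_n\to\mO_{k+1}\GC_{n+1}$ is a quasi-isomorphism;
\item[(b)] $H(\mO_k\GC_n)\cong H(\mO_{k+1}\GC_{n+1})$ as graded vector spaces;
\item[(c)] $p$ is not exceptional for $g$.
\end{enumerate}
Moreover, $h$ is a homotopy equivalence over every commutative ring in which the exceptional primes are invertible.
\end{thm}

Every prime $p\le g+1$ is the order of an automorphism of a graph of loop order $g$, so averaging over automorphisms only reaches $p>g+1$. In contrast, only $O(\sqrt g)$ primes are exceptional. For example, \eqref{eq:h} is a quasi-isomorphism in characteristic $5$ exactly for $g=2,3,7$, and in characteristic $7$ exactly for $g=2,3,4,5,9,10,11,16,17,23$. The primes $2$ and $3$ are always exceptional.

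We also show that over $\Z$ the map $h$ has degree $\pm(2g-2)$ on every skeleton, and that for $k=0$ no map of the same kind avoids this factor (Propositions \ref{prop:degree} and \ref{prop:optimal}). Lie brackets are not considered in this paper.

\subsection{Structure of the paper}
Section \ref{s:gc} fixes the definitions. Section \ref{s:space} proves Theorem \ref{thm:space} and Corollary \ref{cor:Z}. The map $h$ is studied over $\Z$ in Section \ref{s:map}. The positive and the negative half of Theorem \ref{thm:p} are proved in Sections \ref{s:good} and \ref{s:bad}.

\section{Graph complexes}\label{s:gc}

In this section we recall the complex $\mO_k\GC_n$ over a commutative ring $R$, and define its marked version.

\subsection{Graphs}

A \emph{graph} is finite and connected, has first Betti number $g$, and has no vertex of valence less than $2$. Tadpoles and multiple edges are allowed. Isomorphisms act on half-edges.

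\begin{defi}
A graph is \emph{$k$-directed} if every edge has a direction in each colour $c=1,\dots,k$. It is \emph{$k$-oriented} if moreover no colour has a directed cycle. A $2$-valent vertex is \emph{passing} if in every colour it has one incoming and one outgoing edge. A $k$-directed graph without passing vertices is \emph{reduced}.
\end{defi}

A \emph{skeleton} is a graph whose vertices are at least $3$-valent, that is, a reduced $0$-oriented graph. The skeleton of a $k$-directed graph is obtained by forgetting the directions and erasing the $2$-valent vertices.

\subsection{The complex}

For a graph $\Gamma$ put
$$\ori_n(\Gamma):=\det\Z^{E(\Gamma)}\otimes\bigl(\det H^1(\Gamma;\Z)\bigr)^{\otimes(-n)},$$
in degree $|E(\Gamma)|-ng$. For even $n$ an automorphism acts on it by its sign on the edges. For odd $n$ it acts by its sign on the vertices, times $-1$ for each edge whose reference direction it reverses \cite{CV}. We define
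$$
\mO_k\GC_n:=\bigoplus_{\Gamma}\bigl(\ori_n(\Gamma)\otimes R\bigr)_{\Aut\Gamma},\qquad \delta\Gamma:=\sum_{t\in E(\Gamma)}\Gamma/t ,
$$
where $\Gamma$ runs over the isomorphism classes of reduced $k$-oriented graphs. The edge $t$ is removed from the first position of the determinant. The term $\Gamma/t$ is zero if $t$ is a tadpole, or if $\Gamma/t$ has a directed cycle or a passing vertex.

This is the loop order $g$ part of the complex of \cite{Z1}, except that for $k=0$ tadpoles are set to zero there. Theorem \ref{thm:p} holds with either convention, see Subsection \ref{ss:tadpoles}.

\subsection{Marked graphs}

A \emph{marking} of $\Gamma$ is an isomorphism $F_g\cong\pi_1\Gamma$ up to conjugation. It identifies $H^1(\Gamma;\R)$ with $\HH$. Since $g\geq2$, the group $\Aut\Gamma$ acts faithfully on $H^1(\Gamma;\Z)$, and by Minkowski's lemma also on $H^1(\Gamma;\F_3)$. In particular marked graphs have no non-trivial automorphisms. Let
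$$M_{k,n}:=\bigoplus_\Gamma\ori_n(\Gamma)$$
be the sum over marked reduced $k$-oriented graphs, with the same differential. The group $\Out$ acts by changing the marking, the stabilizer of $\Gamma$ is $\Aut\Gamma$, and
\begin{equation}\label{eq:twist}
\mO_k\GC_n=(M_{k,n}\otimes R)_{\Out},\qquad M_{k,n}=M_{k,0}\otimes\bigl(\det H^1(F_g;\Z)\bigr)^{\otimes(-n)}.
\end{equation}

\section{Spaces of oriented graphs}\label{s:space}

In this section we prove Theorem \ref{thm:space}. The idea is that a direction on a metric graph is a $1$-form, and so has a class in $\HH$.

\subsection{The construction}

Let $X_k$ consist of a base point $\infty$ and of the marked reduced $k$-oriented graphs with positive edge lengths of sum $1$. Let $\sigma_\Gamma$ be the simplex of non-negative lengths of sum $1$ on $\Gamma$. A point $\ell\in\sigma_\Gamma$ is \emph{degenerate} if it vanishes on a cycle. Otherwise let $\Gamma_\ell$ be the result of contracting the edges of length zero.

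We map $\sigma_\Gamma$ to $X_k$ by sending $\ell$ to $\Gamma_\ell$ with its passing vertices erased, or to $\infty$ if $\ell$ is degenerate or $\Gamma_\ell$ has a directed cycle. The points sent to $\infty$ form a union of closed faces. These maps make $X_k$ a CW complex. Its reduced cellular chain complex is $M_{k,0}$, shifted by one. (A facet with a passing vertex is mapped to a cell of smaller dimension, so it does not contribute to the boundary.) For $k=0$ this is the description of graph homology in \cite{CV}.

\subsection{Skeleton edges}

Let $\cS_k$ be the set of step functions $f\colon[0,1]\to\{\pm1\}^k$, the values at the jumps being ignored. A \emph{word} of degree $j$ is a sequence $w_0\cdots w_j$ of letters from $\{\pm1\}^k$ with $w_i\neq w_{i+1}$. The functions with a given word of values form an open $j$-simplex. These cells make $\cS_k$ a CW complex, whose finite subcomplexes have the $L^1$-topology. It has the involution $(\iota f)(x)=-f(1-x)$.

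The cellular chain complex $W$ of $\cS_k$ is spanned by the words, with
$$
d(w_0\cdots w_j)=\sum_i(-1)^iw_0\cdots\widehat{w_i}\cdots w_j,\qquad
\iota(w_0\cdots w_j)=(-1)^{j(j+1)/2}(-w_j)\cdots(-w_0).
$$
Here the empty sequence and sequences with two equal neighbours are zero. Let $\epsilon\colon W\to\Z$ be the augmentation.

Put $I=[-1,1]$, with the involution $a\mapsto-a$. Let $\mu\colon\cS_k\to I^k$ be the mean value. Define $s\colon I^k\to\cS_k$ by letting the $c$-th component of $s(a)$ be $1$ on $[0,(1+a_c)/2]$ and $-1$ afterwards. (Step functions and their integrals are used in a similar way in \cite{HR}.)

\begin{lemma}\label{lem:edge}
The maps $\mu$ and $s$ commute with the involutions, and $\mu s=\mathrm{id}$. There is a homotopy from the identity to $s\mu$ that commutes with $\iota$ and does not change constant components.
\end{lemma}
\begin{proof}
The first sentence is immediate. At time $t$ the homotopy replaces $f$ by $s\mu f$ on $[0,t/2]\cup[1-t/2,1]$. This is $L^1$-continuous and adds at most $k+2$ jumps, so it is continuous.
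\end{proof}

Let $G$ be a marked skeleton with edge set $E$. Choose a reference direction on every edge; a change of it acts by the involution. The cells of $\cS_k^E$ are then exactly the marked reduced $k$-directed graphs with skeleton $G$. Call a point of $\cS_k^E$ \emph{cyclic} if, for some colour, the edges on which that component is constant contain a directed cycle. The cyclic points form a subcomplex $\Cyc$, and the other cells are the $k$-oriented graphs. Likewise, a point of $(I^k)^E$ is cyclic if, for some colour, the edges with coordinate $\pm1$ contain a directed cycle.

The product of $\sigma_G$ with the closed simplices that parametrize the cell of $\Gamma$ maps onto $\sigma_\Gamma$ by multiplying lengths. This is a quotient map, and a diffeomorphism on interiors. Therefore
\begin{equation}\label{eq:glue}
X_k=\Bigl(\{\infty\}\sqcup\bigsqcup_G\sigma_G\times\cS_k^{E(G)}\Bigr)\Big/\sim .
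\end{equation}
Here $(G,\ell,f)$ is identified with $\infty$ if $\ell$ is degenerate or the restriction of $f$ to $G_\ell$ is cyclic, and with this restriction otherwise. On chains we obtain
\begin{equation}\label{eq:skel}
M_{k,n}=\bigoplus_G\ori_n(G)\otimes K_k(G),\qquad K_k(G):=C_*(\cS_k^{E(G)},\Cyc)=W^{\otimes E(G)}/C_*(\Cyc).
\end{equation}
The differential has two parts. One applies $d$ to the label of an edge. The other contracts a non-tadpole edge of $G$ and applies $\epsilon$ to its label.

\subsection{Periods}

For $\ell\in\sigma_G$ consider the $1$-cochains $u\in\R^E$ with $|u_e|\le\ell_e$ for all $e$. Their classes form a zonotope $P(G,\ell)\subset\HH$. If $\ell$ is non-degenerate, then $P(G,\ell)=P(G_\ell,\ell)$, and this is the unit ball of a norm $\|\cdot\|_\ell$ that depends continuously on $\ell$.

The next lemma is in essence known. Up to a factor, $P(G,\ell)$ is the Voronoi cell of the lattice of flows, whose faces are described in \cite{Am}. Compare also the complex of acyclic digraphs in \cite{BW}.

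\begin{lemma}\label{lem:boundary}
Let all $\ell_e$ be positive and let $|u_e|\le\ell_e$. Then $[u]\in\partial P(G,\ell)$ if and only if the edges with $|u_e|=\ell_e$, directed by the sign of $u_e$, contain a directed cycle.
\end{lemma}
\begin{proof}
The class $[u]$ is on the boundary if and only if some non-zero $\gamma\in H_1(G;\R)$ takes its maximum $\sum_e\ell_e|\gamma_e|$ there. This means that $u_e=\ell_e\sgn\gamma_e$ on the support of $\gamma$. The support of a non-zero flow, directed by its signs, contains a directed cycle. Conversely, a directed cycle is a non-zero flow.
\end{proof}

For $y\in P(G,\ell)$ let $u(\ell,y)$ be the point of least Euclidean norm in the polytope
$$\{u\in\R^E:\ |u_e|\le\ell_e,\ [u]=y\}.$$
By Hoffman's theorem \cite{Ho}, for a fixed matrix $A$ the set $\{u:Au\le b\}$ depends continuously on $b$ in the Hausdorff metric, as long as it is non-empty. Hence $u(\ell,y)$ is continuous. It is compatible with isomorphisms of graphs. It is also compatible with passing to $G_\ell$, because the polytope is the same for $G$ and $G_\ell$.

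\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Define $Z_k$ by \eqref{eq:glue}, with $I^k$ in place of $\cS_k$. Apply the maps and the homotopy of Lemma \ref{lem:edge} on every edge. They commute with restriction to $G_\ell$ and keep cyclic points cyclic. Hence $X_k\simeq Z_k$.

In the coordinates $u_e^c=\ell_ea_e^c$, the space $Z_k$ is glued from the polytopes $\{(\ell,u^1,\dots,u^k):|u^c_e|\le\ell_e\}$. The topology is unchanged, since $\sigma_G\times(I^k)^{E}$ is compact and maps onto this polytope. Let $Y_k$ be glued in the same way from the polytopes $\{(\ell,y^1,\dots,y^k):y^c\in P(G,\ell)\}$, a point being $\infty$ if $\ell$ is degenerate or some $y^c$ lies in $\partial P(G,\ell)$.

By Lemma \ref{lem:boundary}, applied to $G_\ell$, the point $(\ell,u^1,\dots,u^k)$ represents $\infty$ if and only if $(\ell,[u^1],\dots,[u^k])$ does. So taking classes defines a map $Z_k\to Y_k$, and $y^c\mapsto u(\ell,y^c)$ defines a section. The linear homotopy from $u^c$ to $u(\ell,[u^c])$ preserves $\ell$ and the classes, so it descends to $Z_k$. Hence $Z_k\simeq Y_k$.

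Finally consider $y^c\mapsto y^c/(1-\|y^c\|_\ell)$. In the polytope of $G$, it maps the points not representing $\infty$ homeomorphically onto $\sigma_G^\circ\times\HH^k$, where $\sigma_G^\circ$ is the set of non-degenerate $\ell$. It therefore extends to the one-point compactifications. These are the pieces from which $Y_k$ and $X_0\wedge S^{k\HH}$ are glued, and the gluings agree. So $Y_k\cong X_0\wedge S^{k\HH}$.

All the maps and homotopies used are pointed and commute with changes of marking.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Give $S^\HH$ the cell structure with two cells. Then $\Out$ permutes the cells of $X_{k+1}$ and of $X_k\wedge S^\HH$. The reduced cellular chain complexes are $M_{k+1,0}$ and $M_{k,-1}$, with the same shift. Cellular and singular chains are connected by a zigzag of quasi-isomorphisms that is natural for cellular maps. Now apply Theorem \ref{thm:space} and \eqref{eq:twist}.
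\end{proof}

The homotopies above do not change $\ell$. Fix positive lengths on $G$ and put $P=P(G,\ell)$. It follows that the \emph{period map} $f\mapsto([u^1],\dots,[u^k])$, where $u_e=\ell_e\mu(f_e)$, is a homotopy equivalence of pairs
\begin{equation}\label{eq:pair}
(\cS_k^{E},\Cyc)\longrightarrow\bigl(P^k,\partial(P^k)\bigr).
\end{equation}
In particular the homology of $K_k(G)$ is $\Z$, in degree $kg$.

\section{The spanning tree map}\label{s:map}

In this section we define $h$ over $\Z$ and compute its degree. We use the form of \v Zivkovi\'c's map given for $k=0$ in \cite{AWZ}, which has no denominators. The geometry behind it is close to the tiling of a tropical Jacobian by spanning trees \cite{ABKS}.

\subsection{The map}

Let $\Gamma$ be a marked $k$-directed graph, $x$ a vertex and $\tau$ a spanning tree. Define a $(k+1)$-directed graph $\Gamma_{x,\tau}$ as follows. In the new colour, direct $\tau$ away from $x$, and subdivide each remaining edge by a vertex that is a sink. Keep the old directions.

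Lengths on $\Gamma_{x,\tau}$ give lengths $\ell$ on $\Gamma$ and a cochain $u$, where $u_e$ is the length of $e$ counted with the signs of the new colour. The linear map
$$\Phi=(\ell,[u])\colon\R^{E(\Gamma_{x,\tau})}\longrightarrow\R^{E(\Gamma)}\oplus\HH$$
is an isomorphism, because the classes $a^*$ dual to the edges $a\notin\tau$ form a basis of $\HH$. We use its effect on orientations to identify $\ori_{n+1}(\Gamma_{x,\tau})$ with $\ori_n(\Gamma)$, and put
$$
h_x(\Gamma):=\sum_\tau\Gamma_{x,\tau},\qquad h(\Gamma):=\sum_x(\val(x)-2)\,h_x(\Gamma).
$$

\begin{prop}
The map $h\colon M_{k,n}\to M_{k+1,n+1}$ is an equivariant chain map.
\end{prop}
\begin{proof}
We follow the cancellation of \cite{Z1}, and read off the signs from $\Phi$. Contract one half of an edge $a\notin\tau$ in $\Gamma_{x,\tau}$. Then $a$ becomes directed, say towards the vertex $z$. Let $\gamma$ be the cycle of $\tau\cup a$, oriented along $a$. If $\gamma$ is directed in the new colour, the term is zero. Otherwise the edge $b\in\tau$ entering $z$ lies on $\gamma$. The same graph then arises from $\tau'=(\tau\cup a)\setminus b$ by contracting a half of $b$. This pairs off the terms.

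The two simplicial cones $\Phi(\R_{\geq0}^{E(\Gamma_{x,\tau})})$ and $\Phi(\R_{\geq0}^{E(\Gamma_{x,\tau'})})$ share the corresponding facet. Take the new directions on $\tau\cup a$ as reference directions, so that $\gamma_a=1$ and $\gamma_b=-1$. The linear function $\langle[u],\gamma\rangle-\sum_e\gamma_e\ell_e$ equals $u_a-\ell_a\le0$ on the first cone and $\ell_b-u_b\geq0$ on the second. So the cones lie on opposite sides of the facet, and the two terms cancel.

Contracting $t\in\tau$ gives $(\Gamma/t)_{\bar x,\tau/t}$, where $\bar x$ is the image of $x$. The sign is right because $\ell_t$ is a coordinate on both sides of $\Phi$. The weights $\val-2$ add when two vertices merge. Thus $\delta h(\Gamma)=\sum_th(\Gamma/t)$, the sum being over non-tadpole edges.

It remains to check that $h(\Gamma/t)$ vanishes when $\Gamma/t$ does. A directed cycle of $\Gamma/t$ is present in every term. A passing vertex has weight zero. If it is not the root, it has exactly one incoming edge in the new colour, and so stays passing.
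\end{proof}

\subsection{The degree}

Filter \eqref{eq:skel} by the number of skeleton edges. The associated graded complex is the direct sum of the complexes $\ori_n(G)\otimes K_k(G)$, each with homology $\Z$. The map $h$ respects this sum.

\begin{prop}\label{prop:degree}
On the homology of each summand, $h$ is multiplication by $\pm(2g-2)$. Hence $h\colon M_{k,n}\otimes R\to M_{k+1,n+1}\otimes R$ is a quasi-isomorphism if $2g-2$ is invertible in $R$.
\end{prop}
\begin{proof}
Fix positive lengths on $G$, and normalize the volume form of $\HH$ so that $P$ has volume $1$. The map \eqref{eq:pair} is affine on cells. So the class of a cycle in $K_k(G)$ is the integral over it of the volume form pulled back from $\HH^k$.

Let $\Gamma$ be a cell of dimension $kg$. The cell $\Gamma_{x,\tau}$ fibres over it, and the first $k$ periods are constant on the fibres. The last period maps the fibre over a metric $\ell$ on $\Gamma$ onto a translate of the parallelepiped $\sum_{a\notin\tau}\ell_a[-a^*,a^*]$, preserving orientation. The volume of a zonotope is the sum of the volumes of the parallelepipeds spanned by the bases among its generating segments \cite{Sh}. Since $\sum_{a\in E(\Gamma)}\ell_a[-a^*,a^*]=P$, these volumes add up to $1$ as $\tau$ varies.

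By Fubini's theorem the integrals over $h_x(\Gamma)$ and over $\Gamma$ agree, up to a sign independent of $\Gamma$ and $x$. Finally, $\sum_x(\val(x)-2)=2g-2$. The second claim follows because the filtration is finite.
\end{proof}

The \emph{M\"obius ladder} has the vertex set $\Z/(2g-2)$, a \emph{rim} edge from $i$ to $i+1$ for each $i$, and $g-1$ \emph{rungs} joining opposite vertices. It explains why Corollary \ref{cor:Z} is stated with a zigzag.

\begin{prop}\label{prop:optimal}
Let $h'\colon M_{0,n}\to M_{1,n+1}$ be an equivariant chain map that sends each $G$ to a combination of graphs whose skeleton is $G$ or has fewer edges. On the homology of the summand of a M\"obius ladder, $h'$ is divisible by $2g-2$.
\end{prop}
\begin{proof}
Let $G$ be the ladder. Apply the cellular equivalence $\mu$ to the leading term of $h'(G)$. We get a cycle $z\in C_g(I^E,\Cyc)$, which is invariant under rotation up to the orientation character of $\HH$.

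Let $F_i$ be the $g$-dimensional face of $I^E$ on which all rim edges but the $i$-th have coordinate $1$. Orient it by its projection to $\HH$. Let $\theta$ be the cochain that sums the coefficients of the $F_i$.

A $(g+1)$-dimensional face containing $F_i$ frees one more rim edge $j$, and contains no face of this kind except $F_i$ and $F_j$. The kernel of its projection to $\HH$ is spanned by the coboundary of one of the two arcs between the edges $i$ and $j$. This vector has opposite signs on the two edges. So $F_i$ and $F_j$ have opposite coefficients in the boundary, and $\theta$ is a cocycle.

The cycle $\mu h_x(G)$ contains exactly one $F_i$, with coefficient $\pm1$. Hence $\theta$ induces an isomorphism of the homology with $\Z$. All $2g-2$ faces $F_i$ have the same coefficient in $z$, so $2g-2$ divides $\theta(z)$.
\end{proof}

\section{Non-exceptional primes}\label{s:good}

In this section we prove that (c) implies (a) in Theorem \ref{thm:p}. We may take $\K=\F_p$. Assume that $p$ is not exceptional. Then $p\nmid2g-2$: take $j=g$ if $p=2$, and $j=(g-1)/p$ if $p\mid g-1$.

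\subsection{Fixed edges}

\begin{lemma}\label{lem:fixed}
A $p$-group $Q$ acting on a graph $\Gamma$ fixes an edge pointwise.
\end{lemma}
\begin{proof}
As $p$ is odd, no element reverses an edge. Suppose that there are no fixed edges and $f$ fixed vertices. Then $g-1=|E|-|V|\equiv-f \pmod p$, so $g=jp+1-f$ for an integer $j$. We show that $f\le j+1$. This gives $j(p-1)\le g\le jp+1$, a contradiction.

The case $f=0$ is clear. Otherwise choose a spanning tree of $\Gamma/Q$ rooted at a fixed vertex. Every other vertex orbit is at most as large as the edge orbit joining it to its parent. It is smaller by at least $p-1$ if it is a fixed vertex. Hence $g\geq(f-1)(p-1)$, and $jp=g+f-1\geq(f-1)p$.
\end{proof}

\subsection{Brauer quotients}

For a module $M$ over a $p$-group $Q$, the \emph{Brauer quotient} $M(Q)$ is $M^Q$ modulo the transfers from all proper subgroups. It is an additive functor. If $Q$ permutes a basis of $M$, the fixed basis vectors give a basis of $M(Q)$, and a map between such modules induces the corresponding submatrix. The next lemma is a form of a theorem of Bouc \cite{Bo}. We include a proof because our complexes are unbounded above.

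\begin{lemma}\label{lem:bouc}
Let $\Lambda$ be a finite group with Sylow $p$-subgroup $\Pi$. Let $C$ be a bounded below complex of finite-dimensional $\F_p[\Lambda]$-modules that are permutation modules for $\Pi$. If $C(Q)$ is acyclic for all $1\ne Q\le\Pi$, then $C\otimes^{\mathbf L}_\Lambda\F_p\to C_\Lambda$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The $\Pi$-modules $\F_p[\Pi/Q]$ are indecomposable, so their endomorphisms are invertible or nilpotent. Working upwards in degree, split off contractible summands of the $\Pi$-complex $C$ until no component of the differential between two such modules is invertible. Call the remaining summand $C'$.

Suppose that $C'$ is not degreewise free. Take $Q\neq1$ of largest order such that $\F_p[\Pi/Q]$ occurs in it. Only summands isomorphic to this one contribute to $C'(Q)$, and each gives a free module of rank one over the local ring $\F_p[N_\Pi(Q)/Q]$. The components of the differential between them are nilpotent. By Nakayama's lemma $C'(Q)$ has homology in its lowest degree. This is impossible, since it is a summand of $C(Q)$.

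So for $i>0$ the complex $H_i(\Pi;C_\bullet)$ is contractible. By transfer $H_i(\Lambda;C_\bullet)$ is a retract of it. Thus the second page of the hyperhomology spectral sequence of $\Lambda$ is concentrated in the row $i=0$.
\end{proof}

Let $N$ be the kernel of $\Out\to GL_g(\F_3)$. It acts freely on marked graphs. Put
$$\Lambda:=\Out/N,\qquad C_{k,n}:=(M_{k,n}\otimes\F_p)_N .$$
This complex is spanned by graphs with a marking up to $N$. These still have no automorphisms, and the stabilizer of $\Gamma$ in the finite group $\Lambda$ is $\Aut\Gamma$. Since $p$ is odd, a $p$-subgroup $Q\le\Lambda$ permutes a basis of $C_{k,n}$. So $C_{k,n}(Q)$ is spanned by the graphs fixed by $Q$, and $Q$ acts faithfully on each of them. Its differential contracts only fixed edges, because the other orbits of edges contribute multiples of $p$.

\begin{prop}\label{prop:brauer}
The complex $C_{k,n}(Q)$ is acyclic for every $p$-subgroup $Q\neq1$ of $\Lambda$.
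\end{prop}
\begin{proof}
We use an equivariant form of a standard argument, cf.\ \cite[Proposition 3.4]{W1}. A \emph{leg} is a non-trivial orbit of half-edges at a fixed vertex. In each colour a leg is entirely incoming or entirely outgoing. Suppose that the vertex of a leg $L$ has exactly one more half-edge, and that in each colour this half-edge is outgoing if $L$ is incoming, and incoming otherwise. Then we call its edge the \emph{stem} of $L$, and the vertex a \emph{tip}.

A stem is fixed and is not a tadpole. In every colour it is the only outgoing or the only incoming edge at its tip, so contracting it creates no directed cycle. It creates no passing vertex either, since $|L|\geq3$.

The only fixed edge at a tip is its stem. So contracting a fixed edge never destroys another stem. Contracting a stem creates no new stem, since otherwise its other end would have been passing. We can therefore filter by the number of edges that are not stems. The filtration is exhaustive and bounded below, and the graded differential contracts stems. The graded complex splits according to the stemless graph $\Gamma_0$ obtained by contracting all stems.

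By Lemma \ref{lem:fixed} the graph $\Gamma_0$ has a fixed edge. It is connected and not entirely fixed, so some vertex has both a fixed half-edge and a leg $L$. As $\Gamma_0$ has no automorphisms preserving the marking, $L$ is a well-defined leg of every graph in the summand.

If $L$ has no stem in such a graph, move $L$ to a new vertex, and join this vertex to the old one by an edge directed so that it is a stem. No directed cycle appears. The old vertex has at least two fixed half-edges, so it is not a tip. It is not passing, because $L$ had no stem. This operation is inverse to contracting the stem of $L$. Hence the summand is the cone of an isomorphism.
\end{proof}

The complexes $M_{k,n}$ are bounded below and free over $N$. So Proposition \ref{prop:degree} shows that $h\colon C_{k,n}\to C_{k+1,n+1}$ is a quasi-isomorphism. By Lemma \ref{lem:bouc} and Proposition \ref{prop:brauer} it remains one on $\Lambda$-coinvariants. This proves that (c) implies (a).

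\subsection{Tadpoles}\label{ss:tadpoles}

When $2$ is invertible, graphs with tadpoles vanish in $\mO_0\GC_n$ for odd $n$, and graphs with multiple edges vanish for even $n$. So $\mO_0\GC_n$ is the direct sum of the tadpole-free complex of \cite{Z1} and the span of the graphs with tadpoles.

\begin{prop}
For non-exceptional $p$, the graphs with tadpoles span an acyclic subcomplex of $\mO_0\GC_n$.
\end{prop}
\begin{proof}
Let $T\subset C_{0,n}$ be spanned by the graphs with tadpoles. By Lemma \ref{lem:bouc} it suffices to show that $T(Q)$ is acyclic for all $p$-subgroups $Q$, including $Q=1$. The graphs with a tadpole at a non-fixed vertex span a direct summand both of $T(Q)$ and of $C_{0,n}(Q)$. It is zero for $Q=1$, and acyclic otherwise.

On the complementary summand we repeat the proof of Proposition \ref{prop:brauer}, a leg now being the set of half-edges of one orbit of tadpoles. Choose any leg $L$ of $\Gamma_0$. Its vertex has further half-edges. Otherwise $\Gamma_0$ would be a rose whose $g\geq 2$ petals are permuted transitively, contrary to Lemma \ref{lem:fixed}. So whenever $L$ has no stem, its vertex has at least two further half-edges, and a stem can be inserted as before.
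\end{proof}

\section{Exceptional primes}\label{s:bad}

In this section we show that for exceptional $p$ the number of colours can be read off from the homology. We work over $\F_p$. Let $k\geq1$ and $q:=2^k-1$, so that $\dim W_j=(q+1)q^j$. Let $b(s)$ be the total dimension of $H(\mO_k\GC_n)$ in degrees at most $s$.

\begin{prop}\label{prop:growth}
There are constants $c,C>0$ such that for large $s$:
\begin{enumerate}
\item $b(s)\le s^Cq^{s/p}$;
\item if $p$ is exceptional, then $b(s)\geq c\,q^{s/p}$, and $b$ is unbounded.
\end{enumerate}
\end{prop}

\subsection{Splitting the complex}

The \emph{type} $\phi\in\{1,-1,0\}^k$ of a word has $\phi_c=\pm1$ if all its letters have the entry $\pm1$ in the colour $c$, and $\phi_c=0$ otherwise. A linear map $W\to W$ is \emph{admissible} if it commutes with $\iota$ and sends each word of type $\phi$ to a combination of words whose types agree with $\phi$ wherever $\phi_c\neq0$. Applied to the label of an edge, an admissible map preserves $C_*(\Cyc)$.

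The differential $d$ is admissible. Let $d_0$ be its type-preserving part. By Lemma \ref{lem:edge}, the part of $(W,d_0)$ of a type with $z$ zeros has the homology of $(I^z,\partial I^z)$. In particular $H(W,d_0)$ is finite-dimensional.

\begin{defi}
A \emph{splitting} is a family of orthogonal admissible idempotent chain maps $\pi_i$ of $(W,d)$ with $\epsilon\pi_i=0$. We write $W=B\oplus\bigoplus_iD_i$, where $D_i$ is the image of $\pi_i$ and $B=\bigcap_i\ker\pi_i$. We call $D_i$ \emph{mixed} if $\pi_i$ kills all words of non-zero type.
\end{defi}

By \eqref{eq:skel}, a splitting decomposes $\mO_k\GC_n$ according to skeletons whose edges are labelled by $B$ or by some $D_i$. Only $B$-edges can be contracted. So the complex is a direct sum of subcomplexes indexed by the numbers $m_i$ of $D_i$-edges.

Now let $G$ be a skeleton with a mixed label on every edge. The labelled skeletons that give $G$ when all $B$-edges are collapsed span a direct summand $\mO(G)$ of the complex. In these skeletons the $B$-edges form a forest, because $G$ has loop order $g$. Thus every cycle contains a mixed edge, and $C_*(\Cyc)$ imposes no relations on $\mO(G)$.

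\begin{lemma}\label{lem:split}
There is a splitting with the following properties.
\begin{enumerate}
\item $\pi_i=d\eta_i+\eta_id$ with $\eta_i$ admissible, and $D_i=U_i\oplus dU_i$ with $U_i$ of dimension at most $2$ in a single degree.
\item $\dim B_j=O((j+1)q^{j/p})$.
\item Let $p$ be odd, and fix a parity and a sign. For infinitely many $j$ of that parity, there is a mixed $D_i$ such that $U_i$ is a line in degree $j$ on which $\iota$ acts by that sign. If $k\geq2$, there are at least $c\,q^j$ of them for all large $j$, for some $c>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose a decomposition $W=U\oplus d_0U\oplus W'$ into $\iota$-stable subspaces, graded by degree and type, with $d_0$ injective on $U$. For a pair of non-zero types $\pm\phi$, take for $U$ a complement of $\ker d_0$ in type $\phi$, and transport the choices by $\iota$. In type $0$, for odd $p$, take an $\iota$-stable complement of $\ker d_0$.

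In type $0$, for $p=2$, put $\nu=1+\iota$. Take a complement $U'$ of $\ker\nu d_0$ and put $U=U'\oplus\nu U'$. The spaces $U'$, $\nu U'$, $d_0U'$, $\nu d_0U'$ are independent, as one sees by applying $\nu d_0$, $d_0$ and $\nu$ to a relation. So $U\oplus d_0U$ is free over the group algebra of $\langle\iota\rangle$, and has a stable complement.

Write $U=\bigoplus U_i$, with each $U_i$ spanned by a homogeneous vector and its image under $\iota$. For odd $p$ and type $0$ take eigenvectors. Let $\eta\colon W\to U$ be inverse to $d_0$ on $d_0U$, and zero on $U\oplus W'$. Since $d-d_0$ lowers the number of zeros of the type, $\eta d|_U$ is unipotent. Put
$$\eta_i:=\mathrm{pr}_{U_i}\circ(\eta d|_U)^{-1}\circ\eta .$$
These maps are admissible, $\eta_i\eta_l=0$, and $\eta_id\eta_l=\delta_{il}\eta_l$. So the maps $\pi_i=d\eta_i+\eta_id$ form a splitting satisfying (1). If $U_i$ has type $0$, then $D_i$ is mixed.

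We have $\dim B_j=\dim W'_j$. Except in type $0$ for $p=2$, the space $W'$ is isomorphic to the homology of $d_0$, so it is finite-dimensional. In the remaining case consider the type $0$ part of $W/(U\oplus d_0U)$. Say that in degree $j$ it has $f_j$ free and $t_j$ trivial summands under $\iota$, and $d_0$-homology of dimension $\beta_j$. Here $t_j$ is the number of $\iota$-fixed words, so $t_j=O(q^{j/2})$. On this quotient $\nu d_0=0$, so the boundaries in degree $j$ have dimension at most $f_j+t_j$. Hence
$$2f_j+t_j\le(f_j+t_j)+(f_{j-1}+t_{j-1})+\beta_j .$$
That is, $f_j\le f_{j-1}+t_{j-1}+\beta_j$, which proves (2).

For (3) let first $k=1$. In type $0$ there are two words in each degree $j\geq1$, so $U$ has one line in each degree $j\geq2$. In odd degree $j$ the map $\iota$ is the scalar $(-1)^{(j+1)/2}$. As $d_0$ is injective on $U$, the sign of the line in any degree $j$ is $(-1)^{\lceil j/2\rceil}$. All four combinations occur infinitely often.

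For $k\geq2$ the fixed words and the words of non-zero type number $o(q^j)$. So each eigenspace of $\iota$ in type $0$ and degree $j$ has dimension $a_j\sim\frac12(q+1)q^j$. For large $j$, exactness shows that the rank of $d_0$ on it is at least $a_{j-1}-a_{j-2}\geq c\,q^j$.
\end{proof}

\subsection{The upper bound}

Use the splitting of Lemma \ref{lem:split}. Let $\hat\eta_i$ be the sum over all edges of $\eta_i$ applied to the label of that edge, with Koszul signs. Since $\epsilon\eta_i=0$, it anticommutes with the contractions of skeleton edges. So $\delta\hat\eta_i+\hat\eta_i\delta$ is multiplication by $m_i$. Therefore only the summands in which $p$ divides every $m_i$ have homology.

In such a summand the $D$-edges can be arranged in groups of $p$ with equal index $i$. There are $O(q^j)$ labellings of a group by basis vectors with $U_i$ in degree $j$, and they contribute $pj+O(1)$ to the degree. There are $O((j+1)q^{j/p})$ basis vectors of degree $j$ for a $B$-edge. There are finitely many skeletons, each with at most $3g-3$ edges. Multiplying these bounds proves Proposition \ref{prop:growth}(1).

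\subsection{The lower bound for odd $p$}

Let $j(p-1)\le g\le jp+1$. Put $r=g-j(p-1)\geq0$ and $f=jp+1-g\geq0$. Then $r+f=j+1\geq2$. So there is a connected $1$-complex $\bar G$ of loop order $r$ with $f$ univalent vertices, all other vertices being trivalent. For $(r,f)=(2,0)$ we take the dumbbell.

If $f=0$, let $G$ be a connected $\Z/p$-covering of $\bar G$. Otherwise let $G$ consist of $p$ copies of $\bar G$ glued at the univalent vertices. In both cases $G$ is a skeleton of loop order $pr+(f-1)(p-1)=g$. Its valences are $3$ or $p$, and $\Z/p$ acts freely on its edges.

For the edges $a$ of $\bar G$ choose distinct mixed summands $D_{i(a)}=\langle x_a,dx_a\rangle$ as in Lemma \ref{lem:split}(3). Label the $p$ edges over $a$ by $D_{i(a)}$. Let $A$ be the group of automorphisms of $G$ that preserve the labels. Unless $\bar G$ is a single edge, its vertices are distinguished by their sets of incident edges, so $A$ preserves the fibre over each vertex.

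\begin{lemma}\label{lem:class}
One can prescribe the parity of the degree and the $\iota$-sign of each $x_a$ so that, for every choice obeying the prescription, $\mO(G)$ has non-zero homology in degree $|E(G)|-ng+p\sum_a|x_a|$.
\end{lemma}
\begin{proof}
For each $a$ there are two characters of $A$: the sign $\sgn_a$ of the permutation of the edges over $a$, and the sign $\rev_a$ counting how many of them are reversed. We claim that the character of $\ori_n(G)$ is a product of these. It is enough to check this for the sign of the permutation of the vertices. If $\bar G$ is a single edge $a$, this sign is $\rev_a$, as $p$ is odd. Otherwise, the fibre over a univalent vertex is a point. The fibre over a trivalent vertex is in equivariant bijection with the edges over any incident non-tadpole edge $a$, so it contributes $\sgn_a$. The claim follows.

The group $A$ acts on $x_a^{\otimes p}$ by a factor $\sgn_a$ if $|x_a|$ is odd, and a factor $\rev_a$ if $\iota x_a=-x_a$. So we can prescribe parities and signs in such a way that $A$ fixes
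$$\xi:=G\otimes\bigotimes_ax_a^{\otimes p}.$$
Then $\xi$ is a non-zero element of top degree in the subcomplex $\bigl(\ori_n(G)\otimes\bigotimes_aD_{i(a)}^{\otimes p}\bigr)_A$ of $\mO(G)$. It is a cycle, because the terms of $\delta\xi$ come in $\Z/p$-orbits of $p$ equal terms.

It remains to show that the quotient of $\mO(G)$ by this subcomplex is acyclic. Filter it by the number of $B$-edges. The graded pieces belong to the labelled skeletons $G'\neq G$ obtained by inserting trees of $B$-edges at the $p$-valent vertices. Each piece is the complex of $\Aut G'$-coinvariants of an acyclic complex, since the $D_i$ are acyclic. So it suffices to show that $G'$ has no label-preserving automorphism $\alpha$ of order $p$.

Such an $\alpha$ would preserve each inserted tree. One of the trees has between $1$ and $p-3$ edges, so $\alpha$ fixes a half-edge. All valences in $G'$ are at most $p$. Hence, if $\alpha$ fixes one half-edge at a vertex, it fixes all of them. By connectedness $\alpha$ is the identity, a contradiction.
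\end{proof}

Now vary one $x_a$ and keep the others fixed. Different choices give different direct summands. By Lemma \ref{lem:split}(3) and Lemma \ref{lem:class} we obtain infinitely many independent classes. For $k\geq2$ we obtain at least $c\,q^m$ of them in degree $pm+O(1)$, for every large $m$ of one parity. This proves Proposition \ref{prop:growth}(2) for odd $p$.

\subsection{The lower bound for $p=2$}

Here we need a different splitting. Write $\bar w=\iota w$. Let $J$ be the complex with basis $x,y,\bar y,z$ in degrees $2j+1,2j,2j,2j-1$, where
$$\bar x=x,\qquad\bar z=z,\qquad dx=y+\bar y,\qquad dy=d\bar y=z.$$

\begin{lemma}
For every $j\geq2$ there is a splitting that consists of $q^j$ mixed summands isomorphic to $J$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:edge} the space $\cS_k$ is contractible, so $d$ has rank $q^j$ on $W_j$. Choose $q^j$ vectors $v_i\in W_j$ with independent boundaries. Concatenation of words of positive degree satisfies the Leibniz rule. So
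$$x_i=v_i\,\bar v_i,\qquad y_i=(dv_i)\,\bar v_i,\qquad z_i=(dv_i)\,(d\bar v_i)$$
define equivariant chain maps $J\to W$.

The coefficient in $z_i$ of a fixed word $w\bar w$ equals the coefficient of $w$ in $dv_i$. So there are functionals $\alpha_i$, supported on fixed words, with $\alpha_i(z_l)=\delta_{il}$. Fixed words have type $0$. Hence the invariant functional $\alpha_id$ on $W_{2j}$ vanishes in non-zero types. No word of even degree is fixed, so $\alpha_id=\lambda_i+\lambda_i\iota$ for some $\lambda_i$ that vanishes in non-zero types. Define $\rho_i\colon W\to J$ in degrees $2j+1$, $2j$ and $2j-1$ by
$$w\mapsto\lambda_i(dw)\,x,\qquad w\mapsto\lambda_i(w)\,y+\lambda_i(\bar w)\,\bar y,\qquad w\mapsto\alpha_i(w)\,z .$$
It is an equivariant chain map, because $(\lambda_i+\lambda_i\iota)d=0$.

The composite $\bigoplus_iJ\to W\to\bigoplus_iJ$ is the identity in the lowest degree. Since it commutes with $d$, in the middle degree it is the identity modulo the elements $y+\bar y$. By equivariance it fixes these elements, and so it is the identity in the top degree. Thus it is invertible. Composing the maps $\rho_i$ with its inverse gives the required idempotents. They kill all words of non-zero type, and so are admissible.
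\end{proof}

Take one such summand $J_0$ for $j=2$, together with all the summands $J_i$ for some $j\geq4$. They form a splitting, for degree reasons. Let $G$ be the M\"obius ladder, with one rung labelled $J_i$ and all other edges labelled $J_0$. As $G$ is trivalent, no other skeleton occurs in $\mO(G)$.

The element with $x$ on every edge is non-zero and has top degree in $\mO(G)$. Its differential has one term for each half-edge. The rotation by $g-1$ is an involution that preserves the labels and fixes no half-edge, so these terms cancel in pairs. We obtain $q^j$ independent classes in degree $2j+O(1)$, for every $j\geq4$. This completes the proof of Proposition \ref{prop:growth}.

\subsection{The proof of Theorem \ref{thm:p}}

Section \ref{s:good} shows that (c) implies (a), and (a) clearly implies (b). Let $p$ be exceptional. The homology of $\mO_0\GC_n$ is finite-dimensional, with or without tadpoles. For $k\geq1$, Proposition \ref{prop:growth} shows that the homology of $\mO_k\GC_n$ is infinite-dimensional, and that
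$$\lim_{s\to\infty}b(s)^{1/s}=(2^k-1)^{1/p}.$$
So complexes with different numbers of colours have different homology, and (b) fails.

Finally, let $R_0$ be $\Z$ with the exceptional primes inverted. As $2$ is among them, the cone of $h$ over $R_0$ is a bounded below complex of free modules of finite rank. It is acyclic modulo every maximal ideal. Hence it is contractible, and it stays so over every $R_0$-algebra.\qed

\begin{thebibliography}{99}

\bibitem{Am} O. Amini, \emph{Lattice of integer flows and poset of strongly connected orientations}, arXiv:1007.2456.

\bibitem{ABKS} Y. An, M. Baker, G. Kuperberg and F. Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma 2 (2014).

\bibitem{AWZ} A. Andersson, T. Willwacher and M. \v Zivkovi\'c, \emph{Oriented hairy graphs and moduli spaces of curves}, arXiv:2005.00439.

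\bibitem{BW} A. Bj\"orner and V. Welker, \emph{Complexes of directed graphs}, SIAM J. Discrete Math. 12 (1999).

\bibitem{Bo} S. Bouc, \emph{R\'esolutions de foncteurs de Mackey}, Proc. Sympos. Pure Math. 63 (1998).

\bibitem{CV} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003).

\bibitem{CuV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{Ho} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952).

\bibitem{Me1} S. Merkulov, \emph{On interrelations between graph complexes}, arXiv:2311.06669.

\bibitem{Me2} S. Merkulov, \emph{A complex of ribbon quivers and $\mathcal M_{g,m}$}, arXiv:2503.02020.

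\bibitem{MWW} S. Merkulov, T. Willwacher and V. Wolff, \emph{The oriented graph complex revisited}, arXiv:2411.19657.

\bibitem{Sh} G. C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. 26 (1974).

\bibitem{W1} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\bibitem{W2} T. Willwacher, \emph{The oriented graph complexes}, Comm. Math. Phys. 334 (2015).

\bibitem{Z1} M. \v Zivkovi\'c, \emph{Multi-directed graph complexes and quasi-isomorphisms between them I: oriented graphs}, Higher Structures 4 (2020), 266--283; arXiv:1703.09605.

\bibitem{Z2} M. \v Zivkovi\'c, \emph{Multi-directed graph complexes and quasi-isomorphisms between them II: sourced graphs}, arXiv:1712.01203.

\end{thebibliography}

\end{document}
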